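\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainresult}{Theorem}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\defn}[1]{\emph{#1}}
\let\eps=\varepsilon
\let\phi=\varphi

\begin{document}

\title{A short proof of the asymptotic full-grid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Albrechtsen and Hamann: if a locally finite, quasi-transitive graph has a thick end and its cycle space is generated by cycles of bounded length, then the full-grid is an asymptotic minor and a diverging minor of it.

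The proof finds a coarse version of a book with two or three pages around a union of geodesic rays, and then draws the grid in this book one edge at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A minor of a graph need not be visible in its large-scale geometry, because different branch sets may run close to each other. Fat minors exclude this. A model of a graph $X$ in a graph $G$ is \defn{$K$-fat} if its branch sets and branch paths keep distance at least $K$ from one another, apart from the incidences prescribed by $X$. If there is such a model for each $K\in\N$, then $X$ is an \defn{asymptotic minor} of $G$. We refer to \cite{GP} for background and to Section~\ref{sec:prelim} for precise definitions.

Halin \cite{Halin} found the half-grid as a minor in all graphs with a thick end. For locally finite, quasi-transitive graphs, Georgakopoulos and Hamann \cite{GH} improved this to the \defn{full-grid}, the usual grid graph on $\Z^2$. Georgakopoulos and Papasoglu \cite[Problem~7.3]{GP} asked whether these grids are even asymptotic minors of the Cayley graphs of one-ended finitely generated groups. For the half-grid this was confirmed in \cite{AH2}. For the full-grid, Albrechtsen and Hamann \cite[Theorems~1 and~2]{AH} proved the following theorem, which covers the finitely presented groups.

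\begin{mainresult}\label{main:grid}
Suppose that a locally finite, quasi-transitive graph $G$ has a thick end and that its cycle space is generated by cycles of bounded length. Then for every $K\in\N$ there is a $K$-fat, diverging model of the full-grid in $G$. In particular, the full-grid is an asymptotic minor and a diverging minor of $G$.
\end{mainresult}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main:grid}. Beyond K\H{o}nig's Infinity Lemma and the Jordan Curve Theorem, it relies on no earlier result. Albrechtsen and Hamann also show that the grid can be placed in a given end \cite[Theorems~$1'$ and~$2'$]{AH}. We obtain this as a supplement, using, as they do, Hamann's accessibility theorem \cite{Hamann}.

\begin{mainresult}\label{main:end}
Let $G$ be as in Theorem~\ref{main:grid}, and let $\eps$ be any thick end of $G$. Then the models in Theorem~\ref{main:grid} can be chosen so that all their rays belong to $\eps$.
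\end{mainresult}

The only earlier proof of Theorem~\ref{main:grid} that we know of is the one in \cite{AH}, and we take three ideas from it. The first is to study the components left by deleting larger and larger neighbourhoods of a double ray. These have connected thickened boundaries \cite[Lemma~5.1]{AH}, a fact that goes back to Babson and Benjamini \cite{BB} and Tim\'ar \cite{Timar}. The second is to obtain three diverging rays by compactness \cite[Theorem~4.5]{AH}. The third is to slide along a ray in order to obtain a double ray with two sides \cite[Lemma~6.8]{AH}.

The simplification comes from the following changes.
\begin{itemize}
\item In \cite{AH}, a half-grid is built along two of the three rays, and a long case analysis examines how the third ray runs relative to it \cite[Lemma~6.9]{AH}. We delete a neighbourhood of all three rays at once. The case analysis then reduces to the question of whether some component follows all three rays.
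\item In \cite{AH}, the grid is extracted in several steps from escaping subdivisions, half-grids with crosses and ultra fat cliques. We need none of these. A single greedy construction turns book layouts into fat, diverging models, and it applies to either answer to the above question.
\item We obtain the three rays directly from the thick end. Hence Theorem~\ref{main:grid} needs neither accessibility nor a reduction to one-ended graphs.
\end{itemize}
Book layouts are classical \cite{BK}. MacManus \cite{MacManus} earlier built fat minors in groups from drawings of graphs, resolving the crossings in an additional direction.

In Section~\ref{sec:prelim} we fix notation. In Section~\ref{sec:defs} we introduce book layouts and spiders, and reduce Theorem~\ref{main:grid} to two statements about spiders. After a preparatory lemma in Section~\ref{sec:components}, these are proved in Sections~\ref{sec:book} and~\ref{sec:find}. Section~\ref{sec:comments} contains the proof of Theorem~\ref{main:end} and a remark on half-grids.

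\section{Preliminaries}\label{sec:prelim}

For standard terminology see \cite{Diestel}. We have $0\in\N$, and we do not distinguish between a set of vertices and the subgraph it induces. A graph is \defn{quasi-transitive} if its vertices fall into finitely many orbits under its automorphisms.

The component containing a given thick end inherits the hypotheses of Theorem~\ref{main:grid}. We may therefore assume throughout the paper that
\begin{center}
\emph{$G$ is connected and locally finite, and its cycle space is generated by cycles of length at most $\kappa$,}
\end{center}
where $\kappa\geq1$ is a fixed integer. We assume quasi-transitivity only where we say so.

\subsection{Distance and balls}

Distances $d$ are always measured in $G$, and $B(U,r)$ is the set of vertices at distance at most $r$ from $U$. A ray or double ray is \defn{geodesic} if all its finite subpaths are shortest paths. We often use the following consequence of local finiteness: in a family of paths of bounded length with distinct first vertices, only finitely many members meet a given finite set.

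\subsection{Ends}

Two rays are \defn{equivalent} if, for each finite set $S$, they have tails in a common component of $G-S$. The equivalence classes are the \defn{ends} of $G$, and an end is \defn{thick} if it contains infinitely many disjoint rays. Every end contains a geodesic ray: apply K\H{o}nig's Lemma to shortest paths from a fixed vertex to the vertices of a ray in that end.

\subsection{Fat and diverging minors}

A \defn{model} of a graph $X$ in $G$ consists of disjoint, connected \defn{branch sets} $V_x$ for $x\in V(X)$ and internally disjoint \defn{branch paths} $P_e$ for $e\in E(X)$. Here $P_{xy}$ is a $V_x$--$V_y$ path that avoids all other branch sets. We call the branch sets and branch paths the \defn{parts} of the model. A pair of distinct parts is \defn{non-incident} unless it has the form $V_x,P_e$ with $x\in e$.

The model is \defn{$K$-fat} if every non-incident pair has distance at least $K$. It \defn{diverges} if, whenever $x_n,y_n\in V(X)\cup E(X)$ and $d_X(x_n,y_n)\to\infty$, the distance in $G$ between the parts representing $x_n$ and $y_n$ tends to infinity too. For connected $X$, this clearly holds if
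\begin{equation}\label{eq:diverge}
\text{for each $m\in\N$, only finitely many non-incident pairs have distance less than $m$.}
\end{equation}

\subsection{Cycle space}

The \defn{cycle space} of $G$ is the $\mathbb{F}_2$-span of the edge sets of its cycles. Our assumption on it enters the proof of Theorem~\ref{main:grid} only through the next lemma, a form of \cite[Lemma~5.1]{AH}. The parity argument follows Tim\'ar \cite{Timar}.

\begin{lem}\label{lem:collar}
If $Y\neq\emptyset$ is a connected set of vertices and $C$ is a component of $G-Y$, then $C\cap B(Y,\kappa)$ is connected.
\end{lem}

\begin{proof}
Every component of $C\cap B(Y,\kappa)$ sends an edge to $Y$. Suppose there are two such components $Z\neq Z'$. The set $F$ of $Y$--$Z$ edges is a cut of the subgraph induced by $B(Y,\kappa)$, and this subgraph contains every cycle of length at most $\kappa$ that meets $F$. So all cycles of length at most $\kappa$, and hence all cycles, have an even number of edges in $F$. But a $Y$--$Z$ edge and a $Y$--$Z'$ edge, joined by a path in $Y$ and a path in $C$, form a cycle with exactly one edge in $F$.
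\end{proof}

\section{Further definitions and an outline of the proof}\label{sec:defs}

\subsection{Book layouts}

Let $I$ be $\N$ or $\Z$. A \defn{$k$-page layout on $I$} of a graph $X$ identifies $V(X)$ with $I$ and assigns each edge to one of the \defn{pages} $1,\dots,k$, so that no two edges on the same page cross. Here $ab$ and $cd$ \defn{cross} if $a<c<b<d$.

The proof of the next lemma uses two standard devices: reversing every other level \cite{HLR}, and ordering a planar graph along a Hamilton cycle \cite{BK}.

\begin{lem}\label{lem:layout}
The full-grid has a $3$-page layout on $\N$ and a $2$-page layout on $\Z$.
\end{lem}

\begin{proof}
Let $S_n:=\{(x,y)\in\Z^2 : \max\{|x|,|y|\}=n\}$. List the sets $S_0,S_1,\dots$ one after another, ordering $S_n$ by polar angle in $[0,2\pi)$, increasingly for odd $n$ and decreasingly for even $n$. For $n\geq1$, the edges within $S_n$ form a cycle that visits $S_n$ in this order. We put these cycles on page~$3$. The edges between $S_n$ and $S_{n+1}$ go on page~$1$ if $n$ is odd and on page~$2$ if $n$ is even. Two disjoint such edges have their endvertices in the same angular order in $S_n$ as in $S_{n+1}$, so in our list they are nested. Edges on the same page that belong to different $n$ span disjoint intervals. This gives the layout on $\N$.

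The vertices with $y\geq0$, taken in the order of this list, form a ray starting at $(0,0)$. Join it by the edge $(0,0)(0,-1)$ to its mirror image in the line $y=-1/2$. This yields a spanning double ray $D$, and we number the vertices by $\Z$ along $D$. Together with the point at infinity, $D$ is a simple closed curve in the sphere. Every edge outside $D$ runs through one of the two regions of this curve, and we use one page for each region. Disjoint arcs in the same region do not have interleaved endpoints, so no two edges on the same page cross. The edges of $D$ cross nothing and may go on either page.
\end{proof}

\subsection{Spiders and their sides}

A \defn{spider} is a union $T=R_1\cup\dots\cup R_k$ of $k\geq2$ rays with a common first vertex, its \defn{legs}, such that $B(R_i,s)\cap B(R_j,s)$ is finite for all $i\neq j$ and all $s\in\N$. For example, a geodesic double ray is a spider with two legs.

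A set of vertices is \defn{near} $R_j$ if it is contained in $B(R_j,s)$ for some $s$. It \defn{follows} $R_j$ if it has an infinite subset near $R_j$. Finite sets are near every leg, and by the definition of a spider,
\begin{equation}\label{eq:near}
\text{if $U$ and $W$ are near different legs, then $U\cap B(W,m)$ is finite for every $m\in\N$.}
\end{equation}

An \defn{$r$-component} of $T$ is a component $C$ of $G-B(T,r)$. Its \defn{collar} is the set $C\cap B(T,r+\kappa)$, which is connected by Lemma~\ref{lem:collar}. We call $C$ \defn{full} if it follows all legs of $T$. A \defn{side} of $T$ is a sequence $C_0\supseteq C_1\supseteq\cdots$ in which each $C_r$ is a full $r$-component.

For instance, the union of the three positive coordinate axes in the grid $\Z^3$ has a side. In $\Z^2$, a union of three coordinate half-axes has no side, but a coordinate axis has two.

\subsection{Proof of Theorem~\ref{main:grid} given two statements about spiders}

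Our first statement says that a spider with a side behaves like a book. The collars along the side form the spine, and each leg provides a page. A second side extends the spine from $\N$ to $\Z$.

\begin{thm}\label{thm:book}
Let $T$ be a spider in $G$ with $k$ legs, and let $X$ be a connected, locally finite graph. Suppose that $T$ has a side and $X$ has a $k$-page layout on $\N$, or that $T$ has two sides and $X$ has a $k$-page layout on $\Z$. Then for every $K\in\N$ there is a $K$-fat, diverging model of $X$ in $G$.
\end{thm}

Our second statement says that one of the two examples above is typical.

\begin{thm}\label{thm:spider}
If $G$ is quasi-transitive and has a thick end, then it contains a spider with three legs and a side, or a spider with two legs and two sides.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:grid} given Theorems~\ref{thm:book} and~\ref{thm:spider}]
Apply Theorem~\ref{thm:book} to the spider from Theorem~\ref{thm:spider} and the corresponding layout from Lemma~\ref{lem:layout}.
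\end{proof}

\section{Components around a spider}\label{sec:components}

In this section we collect the facts about $r$-components that both remaining proofs need. Part~\ref{itm:exist} below is a variant of \cite[Lemma~5.3]{AH}.

\begin{lem}\label{lem:comp}
Let $T=R_1\cup\dots\cup R_k$ be a spider, and let $r\in\N$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{itm:split} The collar $Z$ of an $r$-component $C$ is a union of connected sets $Z^1,\dots,Z^k$ with a common vertex such that each $Z^j$ is near $R_j$. If $C$ follows $R_j$, then $Z^j$ is infinite.
\item\label{itm:finite} Only finitely many $r$-components follow more than one leg.
\item\label{itm:exist} If all legs are equivalent, then for each $j$ some $r$-component follows both $R_j$ and another leg.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y_j:=B(R_j,r+\kappa)$ and $Y:=Y_1\cup\dots\cup Y_k$. All collars lie in $Y$. The set
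\[
F:=\bigcup_{i\neq j} \big(B(Y_i,1)\cap Y_j\big)
\]
is finite by \eqref{eq:near}, and a connected subset of $Y\setminus F$ meets only one of the sets $Y_j$.

\ref{itm:split} Choose a finite, non-empty, connected set $W\sub Z$ containing $Z\cap F$. Let $Z^j$ consist of $W$ and those components of $Z-W$ that lie in $Y_j$. These sets are as in the first assertion. Now suppose that $C$ has an infinite subset near $R_j$, and take a shortest path to $T$ from each of its vertices. These paths have bounded length, so their union is near $R_j$. Each of them meets $Z$, so their union contains infinitely many vertices of $Z$. By \eqref{eq:near}, all but finitely many of these lie in $Z^j$.

\ref{itm:finite} If the collar of $C$ avoids $F$, then it lies in a single $Y_j$, so $C$ follows no leg other than $R_j$ by \ref{itm:split} and \eqref{eq:near}. Only finitely many $r$-components meet $F$.

\ref{itm:exist} Let $F'$ be the union of $F$ and all finite sets of the form $C\cap Y_i$, where $C$ is an $r$-component meeting $F$. Then $F'$ is finite. As the legs are equivalent, $G-F'$ contains a path from $B(R_j,r)$ to $\bigcup_{i\neq j}B(R_i,r)$. Let $P$ be a shortest such path, ending in $B(R_i,r)$ say. Since $P$ avoids $F$, it has inner vertices, and by minimality they lie in a single $r$-component $C$. The second and the penultimate vertex of $P$ show that the collar of $C$ meets both $Y_j$ and $Y_i$, so it meets $F$. The same two vertices show that neither $C\cap Y_j$ nor $C\cap Y_i$ is contained in $F'$. Hence both sets are infinite.
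\end{proof}

\begin{cor}\label{cor:side}
Let $A$ be a union of $q$-components of a spider $T$. If $A$ contains a full $r$-component for infinitely many $r$, then $T$ has a side $(C_r)_{r\in\N}$ with $C_q\sub A$.
\end{cor}

\begin{proof}
For $r'\leq r$, every full $r$-component lies in a full $r'$-component. By Lemma~\ref{lem:comp}\,\ref{itm:finite} there are only finitely many full $r$-components for each $r$, so K\H{o}nig's Lemma applies.
\end{proof}

\section{Fat minors from book layouts}\label{sec:book}

In this section we prove Theorem~\ref{thm:book}. Each vertex of $X$ gets its own collar. An edge on page $j$ is drawn as a path between two collars that runs far out along the leg $R_j$.

\begin{proof}[Proof of Theorem~\ref{thm:book}]
We may assume that $K\geq1$. Let $V(X)=I\in\{\N,\Z\}$, and let $(C_r)$ be a side of $T=R_1\cup\dots\cup R_k$. If $I=\Z$, let $(D_r)$ be another side and choose $q$ with $C_q\neq D_q$. If $I=\N$, put $q:=0$ and $D_q:=\emptyset$. Define a height function on $V(G)$ by
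\[
h(v):=\begin{cases} q-d(v,T) & \text{if } v\in D_q,\\ \max\{d(v,T)-q,\,0\} & \text{otherwise.}\end{cases}
\]
The heights of adjacent vertices differ by at most $1$, so $d(u,v)\geq|h(u)-h(v)|$ for all $u,v$.

For $a\in I$ put $\ell_a:=(K+2\kappa)a^3$. Let $Z_a$ be the collar of $C_{q+\ell_a}$ if $a\geq0$, and the collar of $D_{q-\ell_a}$ if $a<0$. Then $|h-\ell_a|\leq\kappa$ on $Z_a$. By Lemma~\ref{lem:comp}\,\ref{itm:split}, $Z_a$ is a union of infinite, connected sets $Z_a^1,\dots,Z_a^k$ with a common vertex $z_a$ such that $Z_a^j$ is near $R_j$. For $a<b$, an \defn{$ab$-rung} is a $Z_a$--$Z_b$ path on which $\ell_a-\kappa\leq h\leq\ell_b+\kappa$.

\begin{claim*}
For all $a<b$ and $j$ there is a set $U$ near $R_j$ such that $U\setminus S$ contains an $ab$-rung for every finite set $S$.
\end{claim*}

To see this, choose a shortest path to $T$ from each vertex of $Z_a^j\cup Z_b^j$, and let $U$ be the union of $R_j$ and these paths. The paths have bounded length, so $U$ is near $R_j$, and $h$ is monotone along each of them. Given $S$, fix a tail $R'$ of $R_j$ that avoids $S$. By \eqref{eq:near}, all but finitely many of the paths avoid $S$ and end in $R'$. If $0\leq a<b$, such a path from $Z_b^j$ passes through $Z_a$, and so it contains an $ab$-rung. If $a<b<0$, the same holds with $a$ and $b$ exchanged. If $a<0\leq b$, the union of $R'$, one such path from $Z_a^j$ and one from $Z_b^j$ contains an $ab$-rung. This proves the claim.
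\medskip

Enumerate the edges $ab$ of $X$, where $a<b$, as $e_1,e_2,\dots$ by increasing $\max\{|a|,|b|\}$, breaking ties by increasing $b-a$. Then $a'b'$ comes before $ab$ whenever $[a',b']\subsetneq[a,b]$.

In step $n$ we treat the edge $e_n=ab$, on page $j$ say. By the claim and \eqref{eq:near}, we can choose an $ab$-rung $P_{e_n}$ that has distance at least $K+n$ from
\begin{itemize}
\item the finitely many paths chosen in earlier steps, and
\item the finitely many sets $Z_c^i$ with $a\leq c\leq b$ and $i\neq j$.
\end{itemize}
In particular, the endvertices of $P_{e_n}$ lie in $Z_a^j$ and $Z_b^j$. We complete step $n$ by joining them to $z_a$ and $z_b$ by paths in $Z_a^j$ and $Z_b^j$, the two \defn{stems} of $e_n$.

Finally, let $V_c$ consist of $z_c$ and all stems in $Z_c$. Then $V_c$ is a finite, connected subset of $Z_c$, and $P_{ab}$ is a $V_a$--$V_b$ path. We now estimate the distances between non-incident parts. Let $e_n=ab$ be on page $j$, with $a<b$.
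\begin{enumerate}[label=(\alph*)]
\item By construction, $d(P_{e_n},P_{e_{n'}})\geq K+n$ for all $n'<n$.
\item If $a<c<b$, then $d(P_{e_n},V_c)\geq K+n$. Indeed, consider the stem in $V_c$ of an edge $cc'$. If this edge is on a page $i\neq j$, then the stem lies in $Z_c^i$. If it is on page $j$, then it does not cross $ab$, so $a\leq c'\leq b$ and the stem was chosen before step $n$. Also, $z_c$ lies in every $Z_c^i$.
\item Comparing heights gives $d(P_{e_n},V_c)\geq K(c^3-b^3)$ if $c>b$, and $d(P_{e_n},V_c)\geq K(a^3-c^3)$ if $c<a$.
\item Likewise, $d(V_c,V_{c'})\geq K|c^3-c'^3|$ for all $c\neq c'$.
\end{enumerate}
All these bounds are at least $K$, so we have a $K$-fat model of $X$. As $X$ is locally finite, for each $m$ only finitely many pairs have a bound below $m$. Thus \eqref{eq:diverge} holds, and the model diverges.
\end{proof}

\section{Finding the spider}\label{sec:find}

In this section $G$ is quasi-transitive, and we prove Theorem~\ref{thm:spider}.

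Let $R=v_0v_1\dots$ be a geodesic ray. A double ray $L=\dots w_{-1}w_0w_1\dots$ is a \defn{limit} of $R$ if there are integers $i_n\to\infty$ and automorphisms $\phi_n$ of $G$ such that, for each $t\in\Z$,
\[
\phi_n(v_{i_n+t})=w_t\quad\text{for all large } n.
\]
Limits are geodesic, so we regard them as spiders with two legs starting at $w_0$. Every sequence $i_n\to\infty$ has a subsequence that yields a limit: pass to a subsequence for which all $v_{i_n}$ lie in one orbit, map them to a fixed vertex, and diagonalise using local finiteness.

\subsection{Three equivalent legs}

\begin{lem}\label{lem:tripod}
Let $R=v_0v_1\dots$ be a geodesic ray in a thick end $\eps$. Then there are a limit $L$ of $R$ and a geodesic ray $Q$ such that $L\cup Q$ is a spider with three equivalent legs.
\end{lem}

\begin{proof}
We first show that for each $m\in\N$ and all large $i$,
\begin{equation}\label{eq:bypass}
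\text{$v_0$ and a tail of $R$ lie in the same component of $G-B(v_i,m)$.}
\end{equation}
As $G$ has bounded degree, there is a bound $M$ on the size of the balls of radius $m$. Take $M+1$ disjoint rays in $\eps$, and a finite, connected set $S$ containing $v_0$ and their first vertices. For large $i$ the ball $B(v_i,m)$ misses $S$. It also misses one of the rays, which proves \eqref{eq:bypass}.

Given $n\geq1$, choose $i\geq n$ such that \eqref{eq:bypass} holds with $m=3n$ for $i$ and all larger indices. Let $W$ be a path from $v_0$ to the tail $v_iR$ that avoids $B(v_i,3n)$. Let $y$ be its first vertex at distance $n$ from $v_iR$, and choose $j\geq i$ with $d(y,v_j)=n$. As $d(y,v_i)>3n$, we have $j-i>2n$. Since $R$ is geodesic, $y$ therefore has distance more than $n$ from $v_0Rv_i$, and so $d(y,R)=n$. Let $p^n_0\dots p^n_n$ be a shortest path from $v_j$ to $y$; then $d(p^n_t,R)=t$ for all $t$.

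In $G-B(v_j,n-1)$, the vertex $v_0$ is joined to $y$ by $v_0Wy$, to $v_{j-n}$ by $R$, and to $v_{j+n}$ by \eqref{eq:bypass}. Writing $i_n:=j$, we conclude that for $1\leq t\leq n$,
\begin{equation}\label{eq:linked}
\text{$p^n_t$, $v_{i_n-t}$ and $v_{i_n+t}$ lie in the same component of $G-B(v_{i_n},t-1)$.}
\end{equation}

Pass to a subsequence of $(i_n)$ that yields a limit $L=\dots w_{-1}w_0w_1\dots$ of $R$ and along which $\phi_n(p^n_t)$ is eventually constant for each $t$, with value $u_t$ say. Then $u_0=w_0$ and $d(u_t,L)=t$ for all $t$. So $Q:=u_0u_1\dots$ is a geodesic ray and $L\cup Q$ is a spider with three legs. Applying $\phi_n$ to \eqref{eq:linked} for large $n$ shows that $u_t$, $w_{-t}$ and $w_t$ lie in the same component of $G-B(w_0,t-1)$, for every $t\geq1$. Hence the three legs are equivalent.
\end{proof}

\subsection{Two sides}

The next lemma plays the role of \cite[Lemma~6.8]{AH}.

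\begin{lem}\label{lem:slide}
Let $T$ be a spider with a geodesic leg $R=v_0v_1\dots$, and let $A_1$ and $A_2$ be disjoint unions of $q$-components of $T$. Suppose that each of $A_1,A_2$ contains, for infinitely many $r$, an $r$-component that follows $R$. Then some limit of $R$ has two sides.
\end{lem}

\begin{proof}
Let $L=\dots w_{-1}w_0w_1\dots$ be a limit of $R$, given by $(i_n)$ and $(\phi_n)$. For each $m$ and all large $n$, the ball $B(v_{i_n},m)$ misses the other legs of $T$, so $\phi_n(T)$ and $L$ have the same vertices in $B(w_0,m)$. After passing to a subsequence by diagonalisation, we thus have sets $A_1',A_2'$ such that for every vertex $x$ and all large $n$,
\begin{equation}\label{eq:limit}
d(x,\phi_n(T))=d(x,L)\qquad\text{and}\qquad x\in\phi_n(A_i)\Leftrightarrow x\in A_i'\quad(i=1,2).
\end{equation}
By \eqref{eq:limit}, the sets $A_1'$ and $A_2'$ are disjoint, avoid $B(L,q)$, and have all their outside neighbours in $B(L,q)$. So they are unions of $q$-components of $L$. By Corollary~\ref{cor:side}, it suffices to show for $r\geq q$: if $A_i$ contains an $r$-component $C$ of $T$ that follows $R$, then $A_i'$ contains a full $r$-component of $L$.

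By Lemma~\ref{lem:comp}\,\ref{itm:split}, $C$ has an infinite, connected subset $H$ contained in some $B(R,s)$. As $R$ is geodesic, every vertex of $H$ at distance $t$ from $v_0$ lies in $B(v_t,2s)$. Let $m\in\N$. For large $n$, the set $H$ contains a path $P$ on which the distance from $v_0$ takes precisely the values $i_n-m,\dots,i_n+m$. Then $\phi_n(P)$ lies in the finite ball $B(w_0,m+2s)$ and meets each of
\[
B(w_{-m},2s),\qquad B(w_0,2s),\qquad B(w_m,2s).
\]
If $n$ is large enough, then by \eqref{eq:limit} the path $\phi_n(P)$ lies in $A_i'$ and avoids $B(L,r)$. So for every $m$, some $r$-component of $L$ in $A_i'$ meets these three balls. Since $B(w_0,2s)$ is finite, one $r$-component does so for infinitely many $m$, and this one is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
By Lemma~\ref{lem:tripod} there is a spider $T=R_1\cup R_2\cup R_3$ with three equivalent, geodesic legs. If $T$ has a full $r$-component for every $r$, then it has a side by Corollary~\ref{cor:side}.

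Otherwise there is some $q$ such that no $r$-component with $r\geq q$ is full. By Lemma~\ref{lem:comp}\,\ref{itm:exist}, for each $r\geq q$ at least two of the three pairs of legs are followed by an $r$-component. After renaming the legs, we may assume that for infinitely many $r$ these include the pairs $R_1,R_3$ and $R_2,R_3$. For $i=1,2$, let $A_i$ be the union of the $q$-components that follow $R_i$ and $R_3$. Then $A_i$ contains every $r$-component with $r\geq q$ that follows these two legs. As no $q$-component is full, $A_1$ and $A_2$ are disjoint. So Lemma~\ref{lem:slide}, applied with $R:=R_3$, yields a spider with two legs and two sides.
\end{proof}

This completes the proof of Theorem~\ref{main:grid}.

\section{Further comments}\label{sec:comments}

\subsection{Prescribing the end}

A finite set $S$ \defn{separates} two ends if their rays have tails in different components of $G-S$. For Theorem~\ref{main:end} we need the following accessibility theorem.

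\begin{thm}[Hamann {\cite[Corollary~3.2]{Hamann}}]\label{thm:access}
For each locally finite, quasi-transitive graph whose cycle space is generated by cycles of bounded length, there is an integer $k$ such that any two of its ends are separated by at most $k$ vertices.
\end{thm}

\begin{lem}\label{lem:orbit}
Let $G$ be quasi-transitive, let $R=v_0v_1\dots$ be a geodesic ray in a thick end $\eps$, and let $L=\dots w_{-1}w_0w_1\dots$ be a limit of $R$ with both legs in the same end $\eps'$. Then some automorphism of $G$ maps $\eps$ to $\eps'$.
\end{lem}

\begin{proof}
There is an integer $M$ such that any two ends are separated by a \emph{connected} set of at most $M$ vertices. Indeed, let $S$ separate them, with $|S|\leq k$ as in Theorem~\ref{thm:access}. Let $Y$ be the component of $G-S$ containing the first end, and $C$ the component of $G-Y$ containing the second. Then $C\cap B(Y,\kappa)$ separates the two ends, is connected by Lemma~\ref{lem:collar}, and lies in $B(S,\kappa)$.

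Take $n$ large, put $i:=i_n$, and replace $R$ and $\eps$ by their images under $\phi_n$. We may thus assume that $v_i=w_0$, that $v_{i+2M}=w_{2M}$, and that $M+1$ disjoint rays of $\eps$ start in $B(v_0,i)$. Suppose that $\eps\neq\eps'$, and let $Z$ be a connected set of at most $M$ vertices separating them.

If $Z$ met $B(w_0,M)$, it would miss the tails of $R$ and $L$ that start at $v_{i+2M}=w_{2M}$ and lead away from $w_0$, which is impossible. So $Z$ avoids this ball. Hence it misses one leg of $L$, and $w_0$ lies in the component of $G-Z$ containing $\eps'$. Therefore $Z$ meets $v_iR$, necessarily beyond $v_{i+M}$, and so it misses the connected set $B(v_0,i)$, which contains $w_0$. It also misses one of the $M+1$ rays. Thus $w_0$ lies in the component of $G-Z$ containing $\eps$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:end}]
Let $(C_r)$ be a side of a spider $T$, and let $S$ be a finite set. If $S\sub B(T,r)$, then $C_r$ lies in the same component of $G-S$ as a tail of each leg: take shortest paths to $T$ from an infinite subset of $C_r$ near that leg. In particular, the legs of a spider with a side are equivalent.

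Now start the proof of Theorem~\ref{thm:spider} with a geodesic ray in $\eps$. It passes to a limit at most twice, and each time the legs of the limit are equivalent. By Lemma~\ref{lem:orbit}, the legs of the resulting spider lie in an image of $\eps$ under an automorphism, so we may assume that they lie in $\eps$.

Consider the model constructed in Section~\ref{sec:book}. Its parts are finite and, for each $r$, all but finitely many branch sets lie in $C_r$ or $D_r$. So for every finite set $S$, all but finitely many vertices of the model lie in the component of $G-S$ containing $\eps$. Hence all its rays belong to $\eps$.
\end{proof}

In \cite[Theorem~$2'$]{AH} the result is phrased in terms of a diverging subdivision of the hexagonal full-grid. This version follows as well. The hexagonal grid is a spanning subgraph of the full-grid of maximum degree $3$, in which distances are at most three times as large. So our model contains a subdivision of it in which each edge $xy$ runs within $V_x\cup P_{xy}\cup V_y$, and this subdivision diverges.

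\subsection{Half-grids}

Sections~\ref{sec:components} and~\ref{sec:book} do not use quasi-transitivity. A spider with two equivalent legs has a side, by Lemma~\ref{lem:comp}\,\ref{itm:exist} and Corollary~\ref{cor:side}. Moreover, the first layout in Lemma~\ref{lem:layout} restricts to a $2$-page layout on $\N$ of the half-grid $\{y\geq0\}$, since the remaining edges of page~$3$ then join consecutive vertices. So by Theorem~\ref{thm:book}, such a spider yields $K$-fat, diverging models of the half-grid. In graphs of bounded degree, every thick end contains the legs of such a spider by \cite[Theorem~4.1]{AH}. Together with that result, which we do not reprove, our argument thus also gives the half-grid theorems \cite[Theorems~3 and~4]{AH}.

\begin{thebibliography}{99}

\bibitem{AH} S.~Albrechtsen and M.~Hamann, \emph{Asymptotic half-grid and full-grid minors}, J. Combin. Theory Ser.~B \textbf{176} (2026), 440--485. Statement numbers refer to arXiv:2412.15675.

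\bibitem{AH2} S.~Albrechtsen and M.~Hamann, \emph{A coarse Halin Grid Theorem with applications to quasi-transitive, locally finite graphs}, arXiv:2507.12973 (2025).

\bibitem{BB} E.~Babson and I.~Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. \textbf{127} (1999), 589--597.

\bibitem{BK} F.~Bernhart and P.~C.~Kainen, \emph{The book thickness of a graph}, J. Combin. Theory Ser.~B \textbf{27} (1979), 320--331.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{GH} A.~Georgakopoulos and M.~Hamann, \emph{A full Halin grid theorem}, arXiv:2403.05862 (2024).

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, Combinatorica \textbf{45} (2025), article~33.

\bibitem{Halin} R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

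\bibitem{Hamann} M.~Hamann, \emph{Accessibility in transitive graphs}, Combinatorica \textbf{38} (2018), 847--859.

\bibitem{HLR} L.~S.~Heath, F.~T.~Leighton and A.~L.~Rosenberg, \emph{Comparing queues and stacks as mechanisms for laying out graphs}, SIAM J. Discrete Math. \textbf{5} (1992), 398--412.

\bibitem{MacManus} J.~P.~MacManus, \emph{Fat minors in finitely presented groups}, Combinatorica \textbf{45} (2025), article~40.

\bibitem{Timar} \'A.~Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. \textbf{16} (2007), 159--166.

\end{thebibliography}

\end{document}
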